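\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{{\it Proof:\/}}{\hfill$\square$\vskip 0.08in}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Chinese Rings and the Continuity of Wild Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M. Freedman and M. Starbird conjectured that a finite group action on a
3-manifold is conjugate to a smooth action if its modulus of continuity is
subexponential. We prove this for reflections of $S^3$ which are H\"older
continuous with exponent greater than $(\sqrt5-1)/2$. Under an interior
gradient bound we reach the conjectured threshold up to an iterated
logarithm. The proof counts passes through auxiliary arcs, as Przytycki and
Sikora did for the Chinese Rings.
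\end{abstract}

\section{Introduction}

A {\em reflection} of $S^3$ is an involution $\sigma$ which fixes a
topological 2-sphere $\Sigma$ pointwise and exchanges its two sides. It is
{\em tame} if it is topologically conjugate to the orthogonal reflection, and
{\em wild} otherwise. A wild reflection is hard to picture, but Bing
\cite{B1} built one by gluing together two solid horned spheres. A loop around
one of the horns is caught like the rope of a puzzle: it comes off every finite
stage of the construction, but not off the limit.

Bing's reflection pulls nearby points far apart, and one wonders whether every
wild reflection has to do so. Heinonen and Semmes \cite[Question 26]{HS} asked
about quasiconformal reflections; see \cite{DPT} for the history. Hamilton
\cite{H} announced that these are tame, but we know of no published proof.
Onninen and Pankka \cite{OP} found wild reflections in $W^{1,p}$ for all $p<2$.
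Grillet \cite{G} proved that a periodic map of a 3-manifold can be smoothed if
it distorts lengths by a factor of at most $1.00025$.

Freedman and Starbird \cite{FS} studied the modulus of continuity $\omega$,
where $\omega(t)$ is the largest distance between the images of two points at
distance at most $t$. They proved that for every conjugate of Bing's reflection
and every $\beta>1$, the modulus is at least of the order
\begin{equation}\label{rate}
\frac{1}{\log(1/t)\,(\log\log(1/t))^{\beta}}
\end{equation}
along some sequence $t\to0$. They call a modulus subexponential if it is
$o(1/\log(1/t))$, and they proposed the following Gap Conjecture:

``Suppose a finite group $F$ acts on a 3-manifold by homeomorphisms. If the moc
[modulus of continuity] of each element of $F$ is subexponential, then the
action is topologically conjugate to a smooth ($C^\infty$) action.''

Their lower bound uses the nested solid tori of Bing's example and of its
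ramified versions. As far as we know, no H\"older exponent less than $1$ was
known to rule out wildness in general. Our theorem assumes nothing about the
way $\Sigma$ is embedded. Let $d(x)$ be the distance from $x$ to $\Sigma$.

\begin{theorem}\label{main}
A reflection $\sigma$ of $S^3$ is tame in each of the following cases.
\begin{enumerate}
\item[(i)] $\sigma$ is H\"older continuous with an exponent
$\alpha>\frac{\sqrt5-1}{2}=0.618\ldots$
\item[(ii)] $\sigma$ is locally Lipschitz on $S^3\setminus\Sigma$ and
$|D\sigma(x)|\le\omega(d(x))/d(x)$ almost everywhere, where $\omega$ is a
nondecreasing function with $\int_0^1\omega(t)\,dt/t<\infty$.
\end{enumerate}
\end{theorem}

The maps in (i) need not have any derivative, even a weak one. In (ii) we may
take $\omega(t)=t^\alpha$ with any $\alpha>0$, and even the function
(\ref{rate}). So (ii) carries the rate of Freedman and Starbird over to all wild
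reflections, in the form of a lower bound on the gradient.

The theorem falls short of the full Gap Conjecture. It treats only reflections
of $S^3$, and for moduli worse than those in (i) it needs the gradient bound.

\medskip
{\bf The Chinese Rings}\ The method comes from \cite{PS}. Przytycki and Sikora
join the Chinese Rings to their base by an auxiliary arc and count the passes of
the loose ring through it. To compute this number they move the arc instead of
the ring, and they allow it to move by any homotopy. The count then becomes a
problem of cancelling letters in a word. It doubles with each column of the
puzzle, as the number of strands does at each stage of Bing's construction. We
use the count in the opposite direction: we show that if there are few passes,
then the loop was never caught. Intersections with the strands of a wild set
were counted for related purposes by Freedman and Skora \cite{FSk} and by Semmes
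\cite{Se}.

\section{Proof}

Let $U$ and $V$ be the two sides of $\Sigma$. We place the point at infinity in
$V$, so that $U$ is a bounded subset of $\R^3$. Near $\Sigma$ the Euclidean and
spherical metrics are comparable, and from now on we use the Euclidean one. The
letter $C$ stands for constants depending only on $\sigma$.

An open set is {\em 1-ULC} if for every $\varepsilon>0$ all sufficiently small
loops in it contract in subsets of it of diameter less than $\varepsilon$. Bing
\cite{B2} proved that a 2-sphere in $S^3$ is tamely embedded if its complement
is 1-ULC. In that case $\overline U$ is homeomorphic to a hemisphere, and the
homeomorphism extends by symmetry to a conjugacy of $\sigma$ with the orthogonal
reflection. Since $\sigma$ exchanges $U$ and $V$, it is enough to consider loops
in $U$. A small loop far from $\Sigma$ lies in a small round ball in $U$. So
the theorem follows from this statement:

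\medskip
\noindent$(*)$ {\em For every $\varepsilon>0$ there is $r>0$ with the following
property. If $x\in\Sigma$ and $K\subset U$ is a compact connected set with
$K\cup\sigma K\subset B(x,r)$, then $K$ lies in a topological ball contained in
$U$ and of diameter less than $\varepsilon$.}
\medskip

We will find the boundary of this ball in three steps. First, we build a cage
around $K$ whose bars are tied to $\Sigma$. Second, we use $\sigma$ to fold many
singular spheres into $\overline U$, and we show that they pass through the bars
rarely. Third, we exchange them for one embedded sphere which does not touch the
bars at all.

We begin with the bars. Decompose $U$ into Whitney cubes \cite[Ch.~VI]{St}.
These are closed dyadic cubes $Q$ with disjoint interiors and with
${\rm diam}\,Q\le{\rm dist}(Q,\Sigma)\le4\,{\rm diam}\,Q$. The sides of two
touching cubes differ by a factor of at most $4$. Let $G$ be the union of the
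edges of all these cubes. If two perpendicular edges meet, they do so at a
corner of the smaller cube. Thus the corners cut $G$ into straight
{\em segments} with disjoint interiors. A segment $e$ on an edge of $Q$ is at
least a quarter of that edge, so $|e|\le d(y)\le35|e|$ for $y\in e$.

Let $C_e$ be the open double cone consisting of the points whose distance from
the line of $e$ is less than $c\min(t,|e|-t)$, where $t$ is the coordinate along
$e$. Neighbouring segments lie in a common cubical lattice of comparable mesh.
Hence they are either a definite fraction of their length apart, or they share
an end and make an angle of at least $90^\circ$ there. We can therefore fix an
absolute constant $0<c<1$ for which the cones are disjoint and lie in $U$. Then
$C_e\cap G$ is the interior of $e$.

The mirror image $\sigma e$ of a segment may have infinite length. As in
\cite{PS}, only its homotopy class will matter. Choose an increasing sequence
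$(x_i)_{i\in\Z}$ in $e$ tending to the two ends, and join $\sigma x_i$ to
$\sigma x_{i+1}$ by a straight line for each $i$. If the resulting polygon
$\tilde e$ lies in $\sigma C_e$, we call it a {\em shortcut} for $e$. Let
$\lambda(e)$ be the infimum of the lengths of the shortcuts. For large $n$ put
$$\lambda_n=\sup\{\lambda(e):|e|\le2^{-n}\}.$$

\begin{proposition}\label{short}
In both cases of Theorem \ref{main} the series $\sum\lambda_n$ converges.
\end{proposition}

\begin{proof}
In case (ii) the curve $\sigma e$ has length at most $C\omega(C|e|)$, and every
sufficiently fine inscribed polygon is a shortcut. Hence
$\lambda_n\le C\omega(C2^{-n})$, which is summable.

In case (i) we may assume that $\alpha\le1$ and that
$|\sigma y-\sigma z|\le M|y-z|^\alpha$ near $\Sigma$, with $M\ge1$. Cut the
interior of a short segment $e$ into intervals $I$ of lengths $\ell=2^{-j}|e|$,
$j\ge2$, two of each length, so that $I$ is at distance $\ell$ from the nearer
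end of $e$. For $y\in I$ the closed ball of radius $c\ell/2$ about $y$ lies in
$C_e$. Put
$$b=(c\ell/2M)^{1/\alpha},\qquad h=(b/M)^{1/\alpha}.$$
If $|z-\sigma y|\le b$, then $|\sigma z-y|\le c\ell/2$, so $z\in\sigma C_e$. If
$y,y'\in I$ and $|y-y'|\le h$, then $|\sigma y-\sigma y'|\le b$. So the straight
line from $\sigma y$ to $\sigma y'$ lies in $\sigma C_e$.

Since $h\le\ell$, we can divide $I$ into at most $2\ell/h$ parts of length at
most $h$. The corresponding polygon has length at most
$$2\ell b/h\le C\ell^{\theta},\qquad
\theta=1+\frac1\alpha-\frac1{\alpha^2}.$$
The assumption on $\alpha$ says exactly that $\theta>0$. Summing over the
intervals $I$ gives $\lambda(e)\le C|e|^\theta$, and so
$\lambda_n\le C2^{-n\theta}$.
\end{proof}

This is the only use of the hypotheses (i) and (ii). For each short segment we
fix a shortcut $\tilde e$ of length at most $\lambda(e)+|e|$.

Next we produce the spheres. Let $x$, $r$ and $K$ be as in $(*)$, and fix a
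point $a\in K$. A {\em singular sphere} is a continuous map of $S^2$. A singular
sphere in $\R^3\setminus\{a\}$ is {\em odd} if it is nonzero in
$H_2(\R^3\setminus\{a\};\Z_2)$. An embedded sphere is odd if and only if it
encloses $a$. Let $\pi:S^3\to\overline U$ be the folding map, equal to the
identity on $\overline U$ and to $\sigma$ on $V$.

Write $B=B(x,r)$. There is a disc $\Delta\subset\Sigma$ which contains
$\Sigma\cap\overline B$ in its interior and lies in a larger ball $B'=B(x,r')$.
By compactness of $\Sigma$ we can make $r'\to0$ as $r\to0$, uniformly in $x$. We
fix $r$ so small that $B'\cup\sigma B'$ has diameter less than $\varepsilon/2$.

The shell $B'\setminus\overline B$ is simply connected, so $\partial\Delta$
bounds a singular disc in it. Together with $\Delta$ this disc forms a singular
sphere in $B'\setminus(K\cup\sigma K)$. It differs from $\Sigma$ by a cycle in
the contractible set $S^3\setminus\overline B$. Hence it is homologous to
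$\Sigma$ in $S^3\setminus\{a,\sigma a\}$. Approximate it by a piecewise linear
(PL) map $s$. Let $v$ be a random vector, uniformly distributed in a ball about
$0$ so small that all the translates $s_v=s+v$ lie in
$B'\setminus(K\cup\sigma K)$. Since $\pi$ fixes $\Sigma$, and $\Sigma$ encloses
$a$, each folded sphere $\pi s_v$ is odd. It lies in
$\overline U\cap(B'\cup\sigma B')$ and misses $K$.

The translates of a triangle which meet a given straight interval are
parametrized by a prism, whose volume is at most the area of the triangle times
the length of the interval. So there is a number $\kappa$, depending only on $s$
and on the range of $v$, such that
\begin{equation}\label{crofton}
{\bf E}\,\#s_v^{-1}(\beta)\le\kappa\cdot{\rm length}(\beta)
\end{equation}
for every polygon $\beta$, finite or infinite. Almost every $v$ is
{\em generic}: the sphere $s_v$ misses any prescribed countable set of points,
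including the ends and corners of all the paths $e$ and $\tilde e$, and it
crosses these paths transversally, in the interiors of its triangles.

Let $A\subset\R^3$ be a closed set. We say that a finite family of singular
spheres meets $A$ {\em cleanly} if the following holds. Only finitely many
points of the spheres are mapped to $A$, and their images are distinct. Near
each image $A$ is a straight interval, and the sphere crosses it in a flat
embedded disc. These points are the {\em passes}.

The folded sphere may meet a segment in an infinite set. The next proposition
cancels all but a few of these intersections.

\begin{proposition}\label{cancel}
Let $v$ be generic, let $g=\pi s_v$, and let $e$ be a short segment. Then $g$
can be changed on a compact subset of $g^{-1}(C_e)$, keeping its values there in
$C_e$, so that it meets $e$ cleanly, with at most
$\#s_v^{-1}(e)+\#s_v^{-1}(\tilde e)$ passes.
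\end{proposition}

\begin{proof}
Since $g$ misses the ends of $e$, the set $g^{-1}(e)$ is a compact subset of the
open set $g^{-1}(C_e)$. It therefore meets only finitely many components. Let
$\Omega$ be one of them, and choose a compact connected subsurface
$R\subset\Omega$ containing $\Omega\cap g^{-1}(e)$ in its interior. The set
$C_e\setminus e$ is homotopy equivalent to a circle. Let $n$ be the total
winding number of $g(\partial R)$ in it.

Remove $|n|$ discs from the interior of $R$, and map them onto small flat discs
transverse to $e$, with orientations given by the sign of $n$. On the boundary
of the remaining connected surface the total winding number is now zero. So the
map extends over that surface with values in $C_e\setminus e$. This leaves $|n|$
passes in $\Omega$.

It remains to bound $|n|$. Note that $n$ is the algebraic intersection number of
$g|\Omega$ with $e$. Since $C_e\subset U$, the set $\Omega$ is a component
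either of $s_v^{-1}(C_e)$ or of $s_v^{-1}(\sigma C_e)$. In the first case
$g=s_v$ on $\Omega$, and so $|n|\le\#(\Omega\cap s_v^{-1}(e))$.

In the second case $\pm n$ is the intersection number of the proper map
$s_v:\Omega\to\sigma C_e$ with $\sigma e$. Near their ends both $\sigma e$ and
$\tilde e$ miss the sphere $s_v$. Cut off these ends at corners of $\tilde e$.
We obtain two compact paths with the same endpoints in the simply connected set
$\sigma C_e$, and they have the same intersection number with $s_v|\Omega$.
Hence $|n|\le\#(\Omega\cap s_v^{-1}(\tilde e))$. Summing over $\Omega$ gives the
claim.
\end{proof}

For the third step we need the following fact, which is proved in the next
section.

\begin{proposition}\label{free}
Let $A_1,\dots,A_m$ be closed, connected, unbounded subsets of $\R^3$, and let
$A$ be their union. Suppose that $k$ odd singular spheres meet $A$ cleanly, and
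that each $A_i$ contains fewer than $k$ of their passes. Then every
neighbourhood of the union of these spheres contains an embedded PL sphere which
encloses $a$ and misses $A$.
\end{proposition}

We can now prove $(*)$. Let $\delta$ be a small power of $1/2$, and let $Y$ be
the union of the Whitney cubes of side at least $\delta$. This is a compact
subset of $U$, and it contains $K$ in its interior when $\delta$ is small. A
{\em border cube} is a Whitney cube of side less than $\delta$ which touches
$Y$. The frontier $\partial Y$ is a finite union of faces of border cubes, which
we call {\em windows}. Each window lies in a face of a larger cube, so its
interior misses $G$.

For each border cube $Q$ take a shortest straight path from $Q$ to $\Sigma$, and
let $q\in\Sigma$ be its endpoint. Let $A_Q$ consist of $q$ and of all segments
which touch a Whitney cube met by this path. In particular $A_Q$ contains the
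edges of $Q$.

The set $A_Q$ is compact and connected. Indeed, on each face of a Whitney cube
the graph $G$ is either the boundary of the face or the 1-skeleton of a tiling
of it. So $G$ meets each cube in a connected set. Two touching cubes share a
corner of the smaller one, and the segments of $A_Q$ accumulate only at $q$.

A point of our path at distance $t$ from $q$ is at distance exactly $t$ from
$\Sigma$. So the path meets a bounded number of Whitney cubes of each size, and
none of side greater than $C\delta$. By Proposition \ref{short},
$$\sum_{e\subset A_Q}\bigl(|e|+{\rm length}(\tilde e)\bigr)\le
C\sum_{2^{-n}\le C\delta}(2^{-n}+\lambda_n)\longrightarrow0
\quad\hbox{as }\delta\to0,$$
uniformly in $Q$. The number $\kappa$ does not depend on $\delta$. Hence, by
(\ref{crofton}), for small $\delta$ each of the random variables
$$X_Q(v)=\sum_{e\subset A_Q}\bigl(\#s_v^{-1}(e)+\#s_v^{-1}(\tilde e)\bigr)$$
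has mean less than $1$. We also take $\delta$ so small that the cones of these
segments miss $K$.

There are only finitely many border cubes. By the law of large numbers there are
generic vectors $v_1,\dots,v_k$, whose spheres miss all the points $q$, such
that
$$X_Q(v_1)+\dots+X_Q(v_k)<k\qquad\hbox{for every border cube }Q.$$
Each sphere $\pi s_{v_j}$ meets only finitely many segments of the sets $A_Q$.
Apply Proposition \ref{cancel} to these segments, placing all passes at distinct
points. The changes do not interfere with each other, because the cones are
disjoint. The cones are convex and miss $K$, so the new spheres are still odd
and still miss $K$. They lie in $\overline U$, within distance $C\delta$ of
$B'\cup\sigma B'$. Each $A_Q$ contains fewer than $k$ of their passes.

Add to each $A_Q$ a small closed ball about its point $q$, disjoint from $Y$ and
from the new spheres. Add also a ray in $V$ from this ball to infinity. This
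creates no passes. By Proposition \ref{free} there is an embedded sphere $S$
which encloses $a$ and misses $K$ and all the enlarged sets $A_Q$.

Put $S$ in general position with $\partial Y$. It misses the boundaries of the
windows, so it meets each window in finitely many circles. Cut $S$ along a
circle which is innermost in its window, and cap off both pieces with parallel
copies of the disc which this circle bounds in the window. One of the two
resulting spheres is odd. It still misses $K$ and the enlarged sets $A_Q$, and
it meets $\partial Y$ in fewer circles. Repeating this, we make $S$ disjoint
from $\partial Y$.

By Alexander's theorem $S$ bounds a ball $W$ in $\R^3$, and $W$ contains the
connected set $K$. Every window is joined to infinity by one of the enlarged
sets $A_Q$, so $\partial Y$ lies outside $W$. Since $W$ is connected and
contains $a\in Y$, we get $W\subset Y\subset U$. Finally, $S$ lies within
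$C\delta$ of $B'\cup\sigma B'$, so $W$ has diameter less than $\varepsilon$ if
$\delta$ is small. This proves $(*)$ and Theorem \ref{main}.

\medskip
\noindent{\bf Final Remark.} We have shown that $\sum\lambda_n=\infty$ for every
wild reflection. A shortcut removes those wiggles of $\sigma e$ which stay
inside the image of one cone. It cannot remove the wiggles which hook around the
image of another segment, and this is where the bound on $\alpha$ comes from. We
have no reason to think that this bound is sharp.

\section{A problem about singular spheres involved in the proof}

Proposition \ref{free} is easy when the spheres are embedded and disjoint. They
are then nested, and a connected set which reaches the innermost one from
infinity must meet them all. This suggests the following question.

\medskip
\noindent{\bf Problem} Given odd singular spheres, how many passes does it cost
to replace them by disjoint embedded odd spheres?
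\medskip

We will see that, per sphere, it costs nothing. We start with the classical
operation of cutting and pasting along double curves. Let $N$ be a 3-manifold
with a PL local homeomorphism to $\R^3\setminus\{a\}$; in particular $N$ is
orientable. Call a singular sphere in $N$ odd if its projection is odd.

\begin{proposition}\label{exchange}
Suppose that $n$ odd spheres are immersed in $N$ and that their only
singularities are transverse double curves. Then they can be changed, in an
arbitrarily small neighbourhood of the double curves, into $n$ disjoint embedded
odd spheres.
\end{proposition}

\begin{proof}
Choose a ray from $a$ to infinity in general position, missing the projections
of the double curves. Call a piece of a sphere odd if an odd number of its
points project to the ray.

Consider a double curve. In a normal disc the surfaces form a cross, and going
around the curve rotates this cross by a multiple of $90^\circ$. The rotation is
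trivial, since a sphere contains no M\"obius band. So the curve is the image of
two disjoint circles, and four half-sheets meet along it. If we reconnect each
half-sheet to an adjacent one and round off the corners, the double curve
disappears. There are two ways to do this.

Suppose that the two circles lie on different spheres. Each sphere is cut into
an odd disc and an even disc. We join the odd disc of each sphere to the even
disc of the other, and obtain two odd spheres.

Suppose that the two circles lie on the same sphere. They cut it into two discs
and an annulus. We join each disc to the opposite end of the annulus. The result
is one sphere made of the same pieces, so it is odd.

In both cases we have $n$ odd spheres with one double curve fewer, and the claim
follows by induction.
\end{proof}

To deal with triple points we use the tower of Papakyriakopoulos \cite{P}, with
double covers as in \cite{SW}. Meeks and Yau \cite{MY} used this tower to keep
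control of area. We keep control of each pass separately.

\begin{theorem}\label{tower}
Suppose that $k$ odd singular spheres meet a closed set $A$ cleanly. Then every
neighbourhood of their union contains $2k$ disjoint embedded odd PL spheres
which, taken together, meet $A$ in at most two points near each old pass and
nowhere else.
\end{theorem}

\begin{proof}
After a small change away from the passes, we may assume that the spheres are
simplicial maps.
\begin{enumerate}
\item Consider one of them, $g_0$, and let $N_0$ be a thin regular neighbourhood
of its image in $\R^3\setminus\{a\}$. If $H^1(N_i;\Z_2)\ne0$, choose a connected
double cover of $N_i$ and lift $g_i$ to a map $g_{i+1}$ into it. Let $N_{i+1}$
be a regular neighbourhood of the image of $g_{i+1}$.

The image of $g_{i+1}$ has more simplices than that of $g_i$. Otherwise it would
give a section of the cover over a deformation retract of $N_i$. The number of
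simplices is bounded by the number in $S^2$, so the process stops with some
$N=N_l$ satisfying $H^1(N;\Z_2)=0$.

Each pass is the image of a single point of $S^2$. We can therefore choose the
neighbourhoods so that the preimage of $A$ in each $N_i$ consists of one short
arc for each pass of $g_0$, with its two ends on $\partial N_i$.

\item We use homology with coefficients in $\Z_2$. We have $H_1(N)=0$ and, by
duality, $H_2(N,\partial N)=0$. The exact sequence of the pair shows that
$H_1(\partial N)=0$ and that $H_2(\partial N)\to H_2(N)$ is onto. So the
components of $\partial N$ are spheres, and the class of $g_l$ is a sum of some
of them.

Since $g_l$ is odd, at least one boundary sphere is odd. The sum of all boundary
spheres is zero in $H_2(N)$, so at least two are odd. Push these two slightly
into the interior of $N$. Together they meet each short arc in at most two
points.

\item We bring each of the two spheres down the tower. An embedded sphere in
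$N_{i+1}$, in general position, projects to an immersed sphere in $N_i$. Its
only singularities are double curves, because the cover has two sheets. We may
assume that the double curves miss the short arcs. Proposition \ref{exchange}
gives an embedded odd sphere in $N_i$ with the same intersections with these
arcs. In the end we have two embedded odd spheres in $N_0$, with at most two
points of $A$ near each pass of $g_0$ and no others.

\item Doing this for all $k$ singular spheres gives $2k$ embedded odd spheres,
which may intersect each other. We make them disjoint one at a time. A disjoint
family together with one more embedded sphere has, in general position, only
double curves, and these miss $A$. Proposition \ref{exchange} turns it into a
disjoint family of the same size, without changing its intersection with $A$.
\end{enumerate}
\end{proof}

{\it Proof of Proposition \ref{free}:}
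Take the $2k$ spheres given by Theorem \ref{tower}, with the new intersection
points so close to the old passes that each $A_i$ contains fewer than $2k$ of
them. The spheres are disjoint and all enclose $a$, so they are nested. Let $S$
be the innermost one. If $A_i$ met $S$, then, being connected and unbounded, it
would meet all $2k$ spheres. Hence $S$ misses every $A_i$.
\hfill$\square$

\end{document}
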